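\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\co}{\colon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Finiteness properties of operad groups beyond color-tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thumann's $F_\infty$ theorem for operad groups assumes that the operad is color-tame, and he asked whether this is necessary. We find the optimal substitute for planar, symmetric and braided operads. The colors of the operations determine a number $\kappa\in\{1,2,\ldots,\infty\}$ such that the operad group is of type $F_n$ for all $n<\kappa$. Once irrelevant colors are discarded, the bound is attained for every color pattern. We also prove a version of the theorem for classifying spaces which needs neither color-tameness nor a calculus of fractions.
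\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Brown \cite{Bro} proved that Thompson's group $V$ is of type $F_\infty$. In the same article he showed that Houghton's group $H_k$, although it is built from subdivisions in much the same way, is of type $F_{k-1}$ and not of type $FP_k$. Both phenomena persist for the braided versions of these groups \cite{BFMWZ,GLU}.

Thumann \cite{Thu} explained the first phenomenon in terms of operads. An operad $\calO$ has a category of operators $\calS(\calO)$, whose objects are words in the colors, and the operad group $\pi_1(\calO,X)$ is the fundamental group of this category at $X$. By \cite[Theorem 4.3]{Thu}, this group is of type $F_\infty$ provided that $\calO$ is an operad with transformations which has finitely many colors, is of finite type, satisfies the cancellative calculus of fractions, has a groupoid $\calI(\calO)$ of degree $1$ operations of type $F_\infty^+$, and is color-tame. The last condition asks that every sufficiently long word be the domain of a non-invertible arrow. Whether it can be omitted is \cite[Question 4.4]{Thu}. Some condition on the colors is needed, because Houghton's groups have finite index in operad groups. But color-tameness forces $\calS(\calO)$ to have finitely many components, and Matui's $F_\infty$ theorem for irreducible shifts of finite type \cite{Mat}, which allows infinite $H_0$, indicates that this is too much to ask.

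The later general criteria contain hypotheses with the same purpose. Witzel \cite{Wit} assumes that the descending links are highly connected, Farley and Hughes \cite{FH} assume richness in contractions, and Li \cite{Li} imposes conditions from which the connectivity of the links follows. These articles already do without finiteness assumptions on arbitrary subgroups of the groups of units. On the planar side, diagram groups over a finite directed $2$-complex with finitely many homotopy classes of paths are of type $F_\infty$ \cite{Far,GS}. Golan \cite{Gol} recently proved a converse for finitely generated closed subgroups of $F$ with finitely many orbits of dyadic points.

Our aim is to determine exactly how much finiteness the colors can guarantee.

\subsection{Structure of the article}

Call a planar, symmetric or braided operad with transformations \emph{standard} if it has finitely many colors, is of finite type and is right cancellative. Call it an \emph{Ore operad} if it is standard and satisfies the cancellative calculus of fractions. The \emph{profile} of an operation is its input word together with its output color. Color-tameness is a property of the set of profiles.

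Section \ref{s:pre} collects the topological tools. In Section \ref{s:col} we define, from the profiles alone, what it means for an object $X$ to be \emph{tame}, and for Ore operads a number $\kappa(X)\in\{1,2,\ldots,\infty\}$. All objects of a color-tame standard operad are tame. Section \ref{s:main} contains the proof of the following

\begin{thm*}
Let $\calO$ be a standard operad with $\calI(\calO)$ of type $F_n$, and let $X$ be an object.
\begin{itemize}
\item[(A)] If $X$ is tame, then its component in the classifying space of $\calS(\calO)$ is of type $F_n$.
\item[(B)] If $\calO$ is Ore and $n<\kappa(X)$, then $\pi_1(\calO,X)$ is of type $F_n$.
\item[(C)] Suppose that $\calO$ is Ore, $\calI(\calO)$ is of type $F_\infty$ and $k=\kappa(X)$ is finite. After discarding the colors irrelevant to $X$, there is an Ore operad $\calO'$ with the same profiles and with $\calI(\calO')$ of type $F_\infty$ such that $\pi_1(\calO',X)$ is not of type $FP_k$.
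\end{itemize}
\end{thm*}

Part (A) contains Thumann's theorem. Parts (B) and (C) answer his question: the weakest condition on the profiles that can replace color-tameness is $\kappa(X)=\infty$. We do not compute the finiteness length of each individual operad group, and the profiles do not determine it (Subsection \ref{ss:ex}).

Without color-tameness, descending links can be empty in arbitrarily high degree. We therefore deform discs directly. A disc is pushed along several disjoint sequences of expansions and contractions, while we keep track of the number of letters of each color. The way in which pushes in different directions are combined comes from the theory of Bieri and Renz \cite{BR}, and the count of disjoint moves resembles Meinert's inequality in that theory. Isolating finitely many singular points is an idea present in \cite{Bro,BHM}.

\subsection{Notation and conventions}

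We use the terminology of \cite[Section 3]{Thu}. The composite of $f\co W\to Y$ and $g\co Y\to U$ is $fg$, so right cancellativity says that all arrows are monic. Transformation classes are ordered by plugging in further operations. The minimal classes of degree at least $2$ are \emph{very elementary}. Finite type means that they lie in a finite set of \emph{elementary} classes such that each class of degree at least $2$ has a greatest elementary class below it or equal to it. Passing to an equivalent operad, we assume that isomorphic colors are equal.

A space is of type $F_n$ if it is homotopy equivalent to a CW-complex with finite $n$-skeleton. The number $n$ is finite and fixed. A \emph{test map} is a map defined on a finite polyhedron of dimension at most $n$. The classifying space of a category $\calC$ is $|\calC|$. We often use Dickson's lemma: a subset of $\NN^d$ has finitely many minimal elements, and every infinite sequence in $\NN^d$ has terms $x_i\leq x_j$ with $i<j$.

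\section{Preliminaries on categories of operators}\label{s:pre}

Let $\calO$ be a standard operad with set of colors $C$, and let $\calS$ be the component of $X$ in $\calS(\calO)$.

\subsection{Expansions and factorizations}

An arrow $f\co W\to Y$, also called an \emph{expansion} of $Y$, is a transformation followed by a tensor product of operations, one for each letter of $Y$. It \emph{expands} the letters whose operation has degree at least $2$. Its \emph{defect} is $\deg W-\deg Y$. The defect of a simplex of the nerve is the defect of its composite.

Let $T_c$ be the poset of transformation classes with output $c$, and let $0$ be its least element. By right cancellativity, the expansions of $Y=c_1\cdots c_l$ form a preorder, with underlying poset $T_{c_1}\times\cdots\times T_{c_l}$. Every non-zero class lies above one of the finitely many very elementary classes. By induction on the degree, \emph{a word has only finitely many expansions of bounded degree, up to transformations}.

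Let $\calF(f)$ be the category of factorizations $f=f_1f_2$. It is a preorder whose underlying poset is the finite interval between $0$ and the class of $f$, and it maps to $\calS$ by taking the middle object. If $f=agb$, we call $g$ a \emph{factor} of $f$, and we obtain a functor $\calF(g)\to\calF(f)$. Let $\partial\calF(f)\subset|\calF(f)|$ consist of the simplices of smaller defect than $f$. The second part of the next lemma is the usual reduction to elementary intervals \cite{Ste,Thu}.

\begin{lem}\label{l:int}
If $f$ expands $j$ letters, then the pair $(|\calF(f)|,\partial\calF(f))$ is $(j-1)$-connected. If one of these letters is expanded by a non-elementary operation, then the pair is $q$-connected for all $q$.
\end{lem}
\begin{proof}
In the underlying interval, $\partial\calF(f)$ consists of the chains that miss an endpoint. So the pair is the product of the $j$ corresponding pairs for intervals $[0,\Theta]\subset T_c$ with $\Theta\neq0$. Each of these is $0$-connected, which gives the first claim. Let $\Theta$ be non-elementary and let $e(x)$ be the greatest elementary class with $e(x)\leq x$. The inequalities $x\geq e(x)\leq e(\Theta)$ contract the open interval $(0,\Theta)$. The boundary of $[0,\Theta]$ is its suspension, so it is contractible too.
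\end{proof}

If $\calO$ is Ore, then the universal covering category $\calU$ of $\calS$ is a preorder \cite[Subsection 2.7]{Thu}. We write $v\leq v'$ if there is an arrow $v'\to v$. This preorder is directed, so $|\calU|$ is contractible.

\subsection{Simplices of bounded defect}

Let $\calC$ be a full subcategory of $\calS$ or $\calU$ which is \emph{convex}, that is, contains the middle object of every factorization of each of its arrows. Fix $D\geq1$ which is at least $n+1$ times the degree of every elementary class. Let $K(\calC)\subset|\calC|$ be the subcomplex of simplices of defect at most $D$. Let $w(Y)\in\NN^C$ count the letters of each color in $Y$. We extend $w$, the degree, and other functions on objects affinely over the simplices. The \emph{size} of a homotopy is the largest distance by which it changes the value of $w$ at a point.

We use the carrier principle in the following form. Suppose that each simplex $x$ of a simplicial set is given a $q$-connected pair $(Y_x,Y'_x)$ and a map $\Delta^{\dim x}\to Y_x$. Suppose that inclusions of faces induce maps of pairs, functorially and compatibly with these maps. (A degenerate simplex inherits the data of the non-degenerate one it comes from.) Then, by induction over the skeleta, the maps on simplices of dimension at most $q$ are compatibly homotopic to maps into the $Y'_x$. The homotopies can be taken constant on a subcomplex where the maps already land in the $Y_x'$.

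\begin{lem}\label{l:comp}
A map from a finite polyhedron of dimension at most $n+1$ to $|\calC|$ can be deformed into $K(\calC)$ without moving the points already in $K(\calC)$. A point which starts in a simplex with composite $f$ stays in the image of $|\calF(f)|$.
\end{lem}
\begin{proof}
An arrow $g$ of defect greater than $D$ expands at least $n+2$ letters, or expands some letter by a non-elementary operation. So $(|\calF(g)|,\partial\calF(g))$ is $(n+1)$-connected. In the poset underlying $\calF(f)$, attach the subintervals of defect greater than $D$ in order of increasing defect. This shows that $(|\calF(f)|,K(\calF(f)))$ is $(n+1)$-connected. Now push the given map off the cells of dimension greater than $n+1$ outside $K(\calC)$, and apply the carrier principle to these pairs.
\end{proof}

In particular, $K(\calC)$ is $n$-connected if $\calC\subset\calU$ is non-empty, convex and directed.

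\subsection{Finite type filtration}

Write $\calC_t$ for the full subcategory of objects of degree at most $t$.

\begin{lem}\label{l:fin}
If $\calI(\calO)$ is of type $F_n$ and $\calC\subset\calS$ is convex, then $|\calC_t|$ is of type $F_n$.
\end{lem}
\begin{proof}
The automorphism group of a word has a normal subgroup which is a finite product of automorphism groups of $\calI(\calO)$. The quotient is finite or of finite index in a braid group. So the groupoid $\mathcal G$ of objects of degree $s$ in $\calC$ has a classifying space of type $F_n$. Let $\mathcal D$ be spanned by the objects of degree in $(s,t]$. There are no arrows from $\mathcal G$ to $\mathcal D$, so the category they span has the homotopy type of the homotopy pushout of
\[|\mathcal D|\longleftarrow|\mathcal D{\downarrow}\mathcal G|\longrightarrow|\mathcal G|.\]
The homotopy fibres of the second map are the spaces $|\mathcal D{\downarrow}Y|$, which are homotopy equivalent to finite complexes. Hence the middle term is of type $F_n$. The lemma follows by downward induction on $s$.
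\end{proof}

The next lemma is a variant of Brown's criterion \cite{Bro} for spaces that need not be aspherical.

\begin{lem}\label{l:crit}
Let a connected CW-complex $B$ be the increasing union of subcomplexes $B_t$ of type $F_n$. Assume that for each $t$ there is $t'\geq t$ such that every map $(D^q,S^{q-1})\to(B,B_t)$ with $1\leq q\leq n$ is homotopic rel $S^{q-1}$ to a map into $B_{t'}$. Then $B$ is of type $F_n$.
\end{lem}
\begin{proof}
For $q=0,\ldots,n$ we find a $q$-connected map to $B$ from a finite complex of dimension at most $q$. We start with a point. Let $g\co Y\to B$ be the map for $q-1$, with image in $B_t$. It extends to an $n$-connected map $Y'\to B_{t'}$ on a finite complex $Y'\supset Y$. The $(q-1)$-skeleton of $Y'$ has a retraction $r$ onto $Y$ such that its map to $B$ is homotopic rel $Y$ to $g\circ r$. Attach to $Y'$ a cylinder on this skeleton, reduced along $Y$, which joins the inclusion to $r$. We get a finite complex $Y''$ mapping to $B$, and $\pi_j(Y)\to\pi_j(Y'')$ is onto for $j<q$. By assumption, an element of $\pi_{q-1}(Y)$ which dies in $B$ dies in $Y'$, and $\pi_q(Y')\to\pi_q(B)$ is onto. So $Y''\to B$ is $q$-connected, and we restrict it to the $q$-skeleton.
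\end{proof}

\section{Color invariants}\label{s:col}

\subsection{Tame objects}

Words are \emph{equivalent}, written $Y\sim Y'$, if they lie in the same component of $\calS(\calO)$. This relation is compatible with $\otimes$ and depends only on the profiles. In the symmetric and braided cases it ignores the order of the letters.

\begin{defi}
In the symmetric and braided cases, $X$ is \emph{tame} if for each word $Y$ the words $Z$ with $Y\otimes Z\sim X$ fall into finitely many equivalence classes. In the planar case, $X$ is \emph{tame} if the contiguous subwords of words equivalent to $X$ fall into finitely many equivalence classes.
\end{defi}

If $\calO$ is color-tame, then every word is equivalent to one of bounded length, so all objects are tame.

\begin{defi}
Let $\calO$ be planar. Put $\kappa(X)=\infty$ if $X$ is tame. Otherwise put $\kappa(X)=2$ if the prefixes and suffixes of words equivalent to $X$ fall into finitely many classes, and $\kappa(X)=1$ if they do not.
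\end{defi}

\subsection{Singular letters}

In this subsection and the next, $\calO$ is a symmetric or braided Ore operad. A color is \emph{abundant} if its multiplicity in the words equivalent to $X$ is unbounded, and \emph{rare} otherwise. Let $C_\infty$ be the set of abundant colors.

\begin{lem}\label{l:ab}
There is a word $Z$ in which exactly the abundant colors occur and which satisfies $X\sim X\otimes Z$. The output of an operation is abundant if and only if all its inputs are.
\end{lem}
\begin{proof}
Let $c$ be abundant. Dickson's lemma gives words $Y,Y'\sim X$ with $w(Y)\leq w(Y')$ and strict inequality at $c$. So $X\sim X\otimes Z_c$ for a word $Z_c$ containing $c$. Iterating shows that all letters of $Z_c$ are abundant, and we let $Z$ be the product of the $Z_c$. For the second claim, expand many copies of the output, or contract many copies of the input word, in $X\otimes Z^{\otimes N}$.
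\end{proof}

Let $m$ be the largest number of rare letters in a word equivalent to $X$, and call the words attaining it \emph{full}. If $r$ is a rare color occurring in a full word, then by maximality and Lemma \ref{l:ab} every operation with output $r$ has exactly one rare input. So expansions of full words are full. These colors $r$ are the vertices of a finite directed graph $\Lambda$, which has an edge $e$ from $r$ to $r'$ for each very elementary class with output $r$ and rare input $r'$. The other inputs form a non-empty word $Z_e$ in the abundant colors.

A vertex of $\Lambda$ is \emph{singular} if no edge leaves its strongly connected component. A full word is \emph{settled} if all its rare letters are singular. Every word equivalent to $X$ has a settled expansion, and expansions of settled words are settled. Let $\calS'\subset\calS$ and $\calU'\subset\calU$ be spanned by the settled words. Then $\calU'$ is convex and directed, so $|\calS'|$ is a classifying space for $\pi_1(\calO,X)$.

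An arrow of $\calU'$ matches the singular letters of its domain with those of its codomain. Since $\calU'$ is directed, we can number the singular letters of all objects by $1,\ldots,m$ compatibly with the arrows. The color of the $i$th one stays in a fixed strongly connected component $\Lambda_i$.

\subsection{Weights and poles}

\begin{defi}
A \emph{weight} is a function $\lambda\co C_\infty\to\RR$ such that, for each operation with abundant output, the value on the output is the sum of the values on the inputs. The \emph{flux} of an edge $e$ is the sum of $\lambda$ over the letters of $Z_e$, and fluxes add along walks. An index $i\in\{1,\ldots,m\}$ is a \emph{pole} of $\lambda$ if some closed directed walk in $\Lambda_i$ has non-zero flux. A pole is a \emph{sink} if no such walk has positive flux.

We define $\kappa(X)$ as the least number of poles of a weight which has at least one pole and no sink. If there is no such weight, then $\kappa(X)=\infty$.
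\end{defi}

The flux of an operation with singular output is the sum of $\lambda$ over its abundant inputs. Decompose the operation into very elementary ones and follow the singular letter. This gives a directed walk with the same flux, and every directed walk arises in this way. It follows that $\kappa(X)$ depends only on $X$ and the profiles.

As flux is additive and $\calU'$ is directed, there are functions $h_i$ on the objects of $\calU'$ such that, for $v\leq v'$, the difference $h_i(v')-h_i(v)$ is the flux of the operation at the $i$th singular letter of $v$. If $i$ is not a pole, then $h_i$ depends only on the color of that letter, so it is bounded. Writing $w_\infty$ for the part of $w$ in $\RR^{C_\infty}$, we have
\begin{equation}\label{e:sum}
\langle\lambda,w_\infty\rangle=h_1+\cdots+h_m+\text{const}.
\end{equation}

Replace $X$ by a settled expansion and delete the colors that are neither abundant nor singular. This leaves $\calS'$ intact, and hence changes neither the group nor $\kappa(X)$. We call the resulting pair $(\calO,X)$ \emph{pruned}. In the planar case every pair counts as pruned.

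\subsection{Examples}\label{ss:ex}

A free operad with finitely many colors and at most one generator for each output color, each of degree at least $2$, is Ore.

Take the symmetric one generated by $(r,a)\to r$, and $X=r^{\otimes k}$. The weight $\lambda(a)=1$ has $k$ poles and no sink, and $\kappa(X)=k$. The operad group contains Houghton's group $H_k$ with finite index.

Now add the generators $(s,b)\to s$, $(a,a,b)\to a$ and $(a,b,b)\to b$, and take $X=r\otimes s$. Weights satisfy $\lambda(a)=-\lambda(b)$. Each non-zero weight has a sink, so $\kappa(X)=\infty$. Yet $X$ is not tame, since it absorbs the inequivalent words $a^{\otimes j}$.

The planar operad generated by $(l,a)\to l$ and $(a,r)\to r$ has $\kappa(l\otimes r)=2$, and its operad group at $l\otimes r$ is $\ZZ$. By Theorem \ref{t:C} below, another operad with these profiles has a group which is not finitely presented.

\section{Sharp topological finiteness results}\label{s:main}

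\begin{thm}\label{t:A}
Let $\calO$ be a standard operad with $\calI(\calO)$ of type $F_n$. If $X$ is tame, then its component in $|\calS(\calO)|$ is of type $F_n$.
\end{thm}

\begin{thm}\label{t:B}
Let $\calO$ be an Ore operad with $\calI(\calO)$ of type $F_n$. If $n<\kappa(X)$, then $\pi_1(\calO,X)$ is of type $F_n$.
\end{thm}

\begin{thm}\label{t:C}
Let $\calO$ be a planar, symmetric or braided Ore operad with $\calI(\calO)$ of type $F_\infty$. Let $(\calO,X)$ be pruned and $k=\kappa(X)<\infty$. Then there is an Ore operad $\calO'$ of the same kind, with the same colors and profiles and with $\calI(\calO')$ of type $F_\infty$, such that $\pi_1(\calO',X)$ is of type $F_{k-1}$ and not of type $FP_k$. If $\calI(\calO)$ is of type $F_\infty^+$, then so is $\calI(\calO')$.
\end{thm}

\begin{rem}
For symmetric and braided operads, tameness is the weakest condition on the monoid of classes of words under which Theorem \ref{t:A} holds for $n\geq1$. Suppose that $Y\otimes Z\sim X$ for infinitely many classes $[Z]$. Moving letters from $Z$ to $Y$, we may assume $\deg Y\geq2$. Freely adjoin a color $y$ and two operations $\theta,\theta'\co Y\to y$. The new operad is standard and has the same monoid. Send an arrow $W\to U$ to the formal sum, over the letters $y$ of $U$ which it expands through $\theta$, of the class of the remaining letters of $U$. This is a functor to a free abelian group. It sends the loop formed by $\theta\otimes Z$ and $\theta'\otimes Z$ to $[Z]$, so the new operad group is not finitely generated.
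\end{rem}

\subsection{Labelled arc complexes}

Consider a finite set of nodes and labels $1,\ldots,k$. Each label has a set of \emph{patterns}. Each pattern has an underlying tuple of at least $2$ and at most $L$ distinct nodes, and different patterns may have the same tuple. A label may have a \emph{root}: a node which is the first entry of all its patterns and occurs in no pattern of another label.

We define two kinds of flag complexes $\calA$. In the combinatorial version, the vertices are the patterns. Two are adjacent if they have different labels and no common node. In the arc version, the nodes lie in a plane from which finitely many disjoint discs may have been removed. A vertex is a pattern together with an isotopy class of embedded arcs which start at its first node, run through its nodes in order, end at the last one, and meet no other node. Two vertices are adjacent if they have different labels and disjoint representatives. Geodesic representatives realize all these disjointness relations simultaneously.

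\begin{lem}\label{l:arc}
Assume that for each label and each set of at most $2kL$ nodes not containing its root, some pattern with this label avoids the set. Then $\calA$ is $(k-2)$-connected.
\end{lem}
\begin{proof}
We adapt the arguments of \cite{BFMWZ} and \cite[Subsection 4.1]{Thu}, which go back to Hatcher \cite{Hat}. The cases $k\leq1$ are clear, and we induct on $k$. The hypothesis survives if we drop one label and, for each remaining label, forbid at most $2L$ nodes other than its root.

Fix a vertex $b$ with label $1$. Let $\calA_0$ be spanned by the vertices with other labels that share no node with $b$. Add the remaining vertices in order of increasing label; vertices with the same label are never adjacent. The descending link of a vertex $a$ with label $j$ is spanned by the neighbors of $a$, where those with label greater than $j$ must avoid the nodes of $b$. It is a complex of the same kind with $k-1$ labels; in the arc version we remove a thin disc around $a$. It is therefore $(k-3)$-connected, and $(\calA,\calA_0)$ is $(k-2)$-connected.

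It remains to contract a finite subcomplex $Z\subset\calA_0$ within $\calA$. Note that $\dim Z\leq k-2$. In the combinatorial version, $Z$ lies in the star of $b$. In the arc version, represent the vertices of $Z$ so that adjacent ones are disjoint and all crossings with $b$ are transverse and distinct. Let $\beta$ be the part of $b$ after the last crossing, and let $a$ be the arc crossing there. Push $a$ along $\beta$ and over its end. The new arc $a'$ has the same pattern and one crossing less.

Let $\calA'$ be the complex, with all labels except that of $a$, in the complement of a thin disc containing the tree $a\cup\beta$ and the arc $a'$. Since $\beta$ contains no root, $\calA'$ is $(k-3)$-connected. The link of $a$ in $Z$ maps to $\calA'$. On the star of $a$ in $Z$, both the given map and the one with $a$ replaced by $a'$ factor through the $(k-2)$-connected join $\{a,a'\}*\calA'$. Hence they are homotopic relative to the link. Repeating this removes all crossings and moves $Z$ into the star of $b$.
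\end{proof}

\subsection{Pushing along moves}

Let $\calC$ be $\calS$ or $\calU'$. A \emph{move} is a finite zig-zag of arrows in $\calS(\calO)$, leading from an initial word of length at least $2$ to a final word. Fix a finite set of moves for each label $j\in\{1,\ldots,n+1\}$. For $\calC=\calU'$ we only use moves that keep words settled.

Let $J$ be a set of labels. A \emph{$J$-marking} of an object with word $Y$ is represented by a transformation $s\co Y'\to Y$, disjoint blocks of consecutive letters of $Y'$ indexed by $J$, and for each $j\in J$ a move with label $j$ whose initial word is the $j$th block. Representatives with the same moves are identified if they differ by a transformation which treats each block as a rigid band and carries only identities on it. For each label we may restrict the position of the block, by requiring it to be a prefix, to be a suffix, or to begin with the singular letter of a given index.

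Suppose that $f\co W\to Y$ expands no marked letter. Then $s_1f=f's$, where $s_1$ is a transformation and $f'$ is a tensor product of operations which is the identity on the blocks. This defines a marking $s_1$ of $W$. By naturality of the braiding, it is independent of the choices and functorial in $f$. Let $\calC_J$ be the category of $J$-marked objects and of those arrows that expand no marked letter and respect the markings.

For an arrow $f$, let $\calA(f)$ be the complex whose simplices are the markings of its codomain, with $J\neq\emptyset$, that avoid the expanded letters. Faces are given by forgetting blocks. A single block determines a pattern: its move, its tuple of letters in $Y$, and the degree $1$ operations on them. In the planar and symmetric cases, $\calA(f)$ is the combinatorial complex on these patterns.

In the braided case, place the letters in the plane and view $s$ as an isotopy. It carries the straight segments through the blocks to disjoint arcs; this is the combing of \cite{BFMWZ,Thu}. Every system of disjoint arcs arises in this way, and it determines the braid up to braiding of bands and full twists of the blocks. We record the twist by adding to the pattern the total angle through which the vector from the first to the second node of the block turns. Then $\calA(f)$ is the arc complex on these patterns.

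\begin{prop}\label{p:push}
Let $K_0\subset K(\calC)$ be a subcomplex. Assume that $\calA(g)$ is $(n-j-1)$-connected whenever $g$ is a factor of an edge of $K_0$ (possibly degenerate) and expands $j$ letters. Then there is $\rho$ such that every test map $\varphi$ into $K_0$ has a homotopy in $K(\calC)$, of size at most $\rho$, to a map $\varphi'$ with the following property. For each point $z$ there are moves with distinct labels, with initial words $A_j$, and words $A'_j$ occurring along them, one of which, $A'_{j_0}$, is final, such that
\[\Big|w\varphi'(z)-w\varphi(z)-\sum_j\big(w(A'_j)-w(A_j)\big)\Big|\leq c\quad\text{and}\quad w\varphi'(z)\geq w(A'_{j_0}).\]
The constant $c$ depends only on $n$, $D$ and the largest defect of an arrow in the moves.
\end{prop}
\begin{proof}
Replacing the blocks by words occurring along their moves defines, on each component of $\calC_J$, a functor from its product with the zig-zags of its moves to $\calS$. Indeed, different representatives of a marking give canonically isomorphic results, and moves commute with expansions of unmarked letters. We choose the resulting object as a function of only those blocks whose move has left its initial word, and take the given object if there are none. Then the functors are strictly compatible with forgetting blocks at their initial words. For $\calC=\calU'$ we lift them to $\calU'$. Parametrizing each zig-zag by $[0,1]$, we get compatible maps
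\[|\calC_J|\times[0,1]^J\longrightarrow|\calC|.\]

For an edge $f$ of $K_0$, define $\calF(f)_J$ by marking the middle object, and put
\[M(f)=\coprod_J|\calF(f)_J|\times[0,1]^J\big/\!\sim,\]
where the $j$th block is forgotten when the $j$th coordinate is $0$. Let $M'(f)$ be the part where some coordinate is $1$. These pairs are functorial in $f$, contain $|\calF(f)|$ as the term $J=\emptyset$, and map compatibly to $|\calC|$.

We claim that $(M(f),M'(f))$ is $n$-connected. Replacing $\calF(f)$ by a skeleton changes each $\calF(f)_J$ by an equivalence, so we may assume that it is a finite poset. Take its subintervals in order of increasing defect. The subinterval belonging to a factor $g$ contributes the product of pairs
\[\big(|\calF(g)|,\partial\calF(g)\big)\times\big(\operatorname{Cone}\calA(g),\calA(g)\big).\]
If $g$ expands $j$ letters, then up to homotopy the first pair has cells only in dimensions at least $j$, by Lemma \ref{l:int}. The second has cells only in dimensions at least $n-j+1$. This proves the claim.

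Move $\varphi$ into the $n$-skeleton by cellular approximation, apply the carrier principle to the pairs $(M(f),M'(f))$, and map to $|\calC|$. The resulting homotopy has bounded size. It runs through simplices of defect at most $D+(n+1)d$, where $d$ bounds the defects of the arrows in the moves. Apply Lemma \ref{l:comp} to the whole homotopy to bring it into $K(\calC)$. This changes $w$ by an amount bounded in terms of $n$, $D$ and $d$, which gives the first inequality. The end point of each track lay in a simplex whose objects all contain an unexpanded final word $A'_{j_0}$. All factorizations of its composite contain these letters too, which gives the second.
\end{proof}

\subsection{Tame objects and planar operads}

\begin{proof}[Proof of Theorem \ref{t:A}]
Call a word \emph{shortenable} if it is equivalent to a shorter one. In the symmetric and braided cases, Dickson's lemma gives $\ell$ such that every shortenable word contains, after reordering, a shortenable word of length at most $\ell$. In the planar case, tameness gives $\ell$ such that every contiguous subword of length $\ell$ of a word equivalent to $X$ is shortenable. Fix a shortening zig-zag for each shortenable word of length at most $\ell$.

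Let $T$ be large. For every label, the moves start at a product of $T$ such words and shorten them one after the other. Along a move, the defects of the arrows and the increase of the degree are bounded independently of $T$. At its end the degree has dropped by at least $T$.

Put $L=T\ell$. In a sufficiently long word equivalent to $X$, there is a block for some move which avoids any given $D+2(n+1)L$ letters. In the planar case, any $L$ consecutive letters form such a block. In the other cases, deleting a bounded number of letters leaves a word in one of finitely many classes, by tameness. This word is shortenable if it is long enough, so we can select the $T$ subwords in turn. By Lemma \ref{l:arc}, $\calA(g)$ is $(n-1)$-connected for all $g$ of defect at most $D$ between sufficiently long words. For large $T$, Proposition \ref{p:push} now gives $t_0$ and $\rho$ with the following property:
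\begin{itemize}
\item[$(*)$] Every test map into the part of $K(\calS)$ of degree greater than $t_0$ has a homotopy in $K(\calS)$ which never raises the degree by more than $\rho$, and ends with the degree lowered by at least $1$ everywhere.
\end{itemize}

Let $t\geq t_0$, $q\leq n$ and $\varphi\co(D^q,S^{q-1})\to(|\calS|,|\calS_t|)$. By Lemma \ref{l:comp} we may assume that $\varphi$ lands in $K(\calS)$. Choose a subpolyhedron which contains $\{\deg\varphi\geq t+1\}$ and lies in $\{\deg\varphi>t\}$. On it, run the homotopy from $(*)$ for a variable time, which is $0$ where $\deg\varphi\leq t+2$ and $1$ where $\deg\varphi\geq t+3$. The maximal degree drops by $1$ or becomes at most $t+3+\rho$. After finitely many repetitions the disc lies in $|\calS_{t+3+\rho+D}|$. Lemmas \ref{l:fin} and \ref{l:crit} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B} for planar operads]
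Since $|\calS|$ is aspherical, only the case $\kappa(X)=2$ and $n=1$ remains. Choose $\ell$ such that all prefixes and suffixes of length $\ell$ of words equivalent to $X$ are shortenable. A move with label $1$ starts at a prefix of length $T\ell$ and shortens the first $\ell$ letters of the current word $T$ times. Moves with label $2$ do the same with suffixes. If the codomain of $g$ has length at least $2T\ell$ and $g$ expands $j$ letters, then $\calA(g)$ is a join of two sets, at least $2-j$ of which are non-empty. So Proposition \ref{p:push} yields $(*)$ again, and we conclude as before.
\end{proof}

\subsection{Pushing in a given direction}

In this subsection and the next, $\calO$ is a symmetric or braided Ore operad, $n<\kappa(X)$ and $K=K(\calU')$. We assume $C_\infty\neq\emptyset$; otherwise the degree is bounded on $\calS$ and Lemma \ref{l:fin} proves Theorem \ref{t:B}.

Let $V\subset\RR^{C_\infty}$ be spanned by the vectors $w(\text{inputs})-w(\text{output})$ of the operations with abundant output, and the sums of the $w(Z_e)$ along closed directed walks in the $\Lambda_i$. Modulo $V$, the sum along any directed walk in $\Lambda_i$ depends only on its endpoints. So $w_\infty(v)$ modulo $V$ depends only on the colors of the singular letters of $v$. Fix a translate $H$ of $V$, and let $p\co K\to H$ be $w_\infty$ followed by the orthogonal projection. Then $p-w_\infty$ is bounded. A subset of $H$ is \emph{$N$-deep} if all coordinates of its points are at least $N$. A map $\varphi$ into $K$ is $N$-deep if the image of $p\varphi$ is.

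\begin{lem}\label{l:dir}
For each unit vector $\mu\in V$ there are $N$ and $\rho\geq1$ such that every $N$-deep test map $\varphi$ has a homotopy in $K$, of size at most $\rho$, to a map $\varphi'$ with $\langle\mu,p\varphi'-p\varphi\rangle\leq-1$.
\end{lem}
\begin{proof}
Note that $\langle\mu,p\rangle=\langle\mu,w_\infty\rangle$. There are three cases, and in each $T$ is a large number.

\smallskip
$\vartriangleright$ {\it $\mu$ is not a weight.} Then expanding or contracting along some operation with abundant output lowers $\langle\mu,w_\infty\rangle$. For every label, take the move which does this to $T$ disjoint copies, one after the other. In a sufficiently deep part of $K$, Lemma \ref{l:arc} shows that all $\calA(g)$ are $(n-1)$-connected. Proposition \ref{p:push} gives the claim, because its constant $c$ does not depend on $T$.

\smallskip
$\vartriangleright$ {\it $\mu$ is a weight without a sink.} As $\mu$ is not orthogonal to $V$, it has a pole. Hence it has at least $n+1$ poles, and we assign distinct poles to the labels. At each color $r$ in the component of a pole there is a closed directed walk of non-zero flux. It gives an operation $\theta\co r\otimes Z\to r$ of that flux. If the flux is positive, the move starts at $r\otimes Z^{\otimes T}$ and contracts $T$ times along $\theta$. If it is negative, the move starts at $r$ followed by one idle abundant letter, and expands $T$ times along $\theta$. A block has to begin with the singular letter assigned to its label, which is thus a root. An arrow $g$ that expands $j$ letters makes at most $j$ labels unavailable. In a sufficiently deep part of $K$, Lemma \ref{l:arc} applies to the other labels, so $\calA(g)$ is $(n-j-1)$-connected. Again Proposition \ref{p:push} gives the claim.

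\smallskip
$\vartriangleright$ {\it $\mu$ is a weight with a sink $i$.} The fluxes of all directed walks in $\Lambda_i$ are bounded above by some $c_0\geq0$. For each $r\in\Lambda_i$ choose an operation $\theta_r$ with output $r$ and flux at most $-T$. Let $y^*$ be the result of expanding the $i$th singular letter of an object $y$ in this way. Put $\Theta_{-1,r}=[\theta_r]$. For $d=0,\ldots,n$ choose $\Theta_{d,r}\in T_r$ above all classes of degree at most $D+\max_{r'}\deg\Theta_{d-1,r'}$.

Consider a non-degenerate $d$-simplex of $K$ with least vertex $v$ and greatest vertex $v'$. Let $u$ be the expansion of $v$ given by $\Theta_{d,r}$ at the $i$th singular letter, and agreeing with $v'$ at all other letters. Let $P$ be the set of objects of the interval $[v,u]$ which lie above $y^*$ for some vertex $y$ of the simplex. By the choice of the $\Theta_{d,r}$, the sets $[v,u]$ and $P$ contain the corresponding sets of all faces. Both are convex and have the greatest element $u$. So we may apply the carrier principle to the pairs $(K([v,u]),K(P))$, and obtain a homotopy of bounded size on the $n$-skeleton. On $P$ we have $h_i\leq h_i(v)+2c_0-T$, while each other $h_l$ differs from $h_l(v)$ by an amount bounded independently of $T$. The claim follows from \eqref{e:sum}.
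\end{proof}

\begin{prop}\label{p:shrink}
There are $N$ and $R$ with the following property. Let $\Omega_0\subset\Omega\subset H$ be non-empty, compact, convex and $N$-deep, and let $\varphi$ be a test map with $p\varphi$ in $\Omega$. Then $\varphi$ has a homotopy in $K$, constant on $(p\varphi)^{-1}(\Omega_0)$, during which $p$ stays within distance $R$ of $\Omega$ and at whose end $p$ is within distance $R$ of $\Omega_0$.
\end{prop}
\begin{proof}
We may assume $V\neq0$. Iterate the homotopy of Lemma \ref{l:dir} for a direction $\mu$ with constant $\rho$. If the initial map is deep enough, the change $\delta_s$ of $p$ after time $s$ satisfies $|\delta_s|\leq\rho(s+1)$ and $\langle\mu,\delta_s\rangle\leq\rho+1-s$. Hence
\[\langle\nu,\delta_s\rangle\leq\rho+2-s/2\qquad\text{whenever }|\nu-\mu|<1/(2\rho).\]
Cover the unit sphere of $V$ by finitely many such neighborhoods, with data $\mu_a,\rho_a$, and take a subordinate partition of unity $(\chi_a)$. Choose an integer $T\geq4+2\sum_a(\rho_a+2)$. Let $\nu$ be a map from the domain of $\varphi$ to the unit ball of $V$. For each $a$ in turn, run the iterated homotopy for $\mu_a$, stopping at the point $z$ at time $T|\nu(z)|\chi_a(\nu(z)/|\nu(z)|)$. The combined homotopy is constant where $\nu=0$, and its total displacement $\delta$ satisfies $\langle\nu,\delta\rangle\leq-2$ where $|\nu|=1$. It is defined for all $N'$-deep test maps and has size at most $\sigma$, where $N'$ and $\sigma$ do not depend on $\varphi$ or $\nu$.

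Put $R'=(1+\sigma)^2$, $R=R'+1+\sigma$ and $N=N'+R$. Suppose that $p\varphi$ lies within $R'+1$ of a compact convex set $\Omega'\subset\Omega$. Let $y(z)$ be the vector to $p\varphi(z)$ from the nearest point of $\Omega'$, and use $\nu=y/\max(1,|y|)$. Where $|y|\leq1$, we have $|y+\delta|\leq1+\sigma\leq R'$. Where $1\leq|y|\leq R'+1$, we have
\[|y+\delta|^2\leq|y|^2-4|y|+\sigma^2\leq R'^2,\]
as one checks at the two ends of this range. So the new map lies within $R'$ of $\Omega'$, and points over $\Omega'$ have not moved. Apply this successively to the sets $(1-s)\Omega+s\Omega_0$, with $s$ increasing from $0$ to $1$ in steps so small that each set lies within distance $1$ of the next.
\end{proof}

\subsection{Connectivity of the filtration}

\begin{proof}[Proof of Theorem \ref{t:B} for symmetric and braided operads]
The space $|\calS'|$ has the contractible universal cover $|\calU'|$. By Lemmas \ref{l:fin} and \ref{l:crit}, it suffices to show that every map $S^{q-1}\to|\calU'_t|$ with $q\leq n$ extends to a disc whose degree is bounded in terms of $t$.

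Take $N$ from Proposition \ref{p:shrink}. Choose a word $B$ of length at least $2$ in the abundant colors such that points with $w\geq w(B)$ are $N$-deep. The vectors $w(W)$ of the expansions $W\to B$ have finitely many minimal elements. Choose one arrow $W\to B$ for each of them, and use these arrows as the moves for every label. Let $L$ bound the lengths of these $W$, and let $M>D+2(n+1)L$.

Let $\calU''\subset\calU'$ be spanned by the objects lying above a settled word that contains $M$ disjoint copies of $B$. It is non-empty by Lemma \ref{l:ab}, closed upwards, and invariant under the group. Each of its words contains $M$ disjoint sets of letters that form initial words of moves. By Lemma \ref{l:arc} and Proposition \ref{p:push}, every test map into $K(\calU'')$ has a homotopy in $K$, of uniformly bounded size, to an $N$-deep map.

Next choose $t=t_{-1}\leq t_0\leq\cdots\leq t_n$ such that, for each $v\in\calU'_t$, the expansions of $v$ of degree at most $t_{d-1}$ have a common upper bound in $\calU''_{t_d}$. This is possible because only finitely many words and classes of expansions are involved. For a $d$-simplex of $|\calU'_t|$ with least vertex $v$, choose such an upper bound $u$. The contractible carriers $[v,u]$ and $[v,u]\cap\calU''$ show that our sphere is homotopic within $|\calU'_{t_n}|$ to one in $|\calU''_{t_n}|$. By Lemma \ref{l:comp}, we may take it in $K(\calU''_{t_n})$.

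This sphere bounds a disc in the $n$-connected complex $K(\calU'')$. A homotopy of bounded size makes the disc $N$-deep, and during it the degree on the boundary stays bounded in terms of $t$. Apply Proposition \ref{p:shrink}, with $\Omega$ and $\Omega_0$ the convex hulls of the images under $p$ of the disc and of its boundary. The resulting disc has the same boundary, and its degree is bounded in terms of $t$.
\end{proof}

\subsection{Optimality}

We now prove Theorem \ref{t:C}. Since $\kappa$ depends only on the profiles, type $F_{k-1}$ will follow from Theorem \ref{t:B}.

\subsubsection{The planar case}

An operation of $\calO'$ is an operation of $\calO$ with an integer attached to each input. When $\psi$ is plugged into an input, the integer at that input is added to those at all inputs of $\psi$. This operad is cancellative and has the same profiles and transformation classes as $\calO$. So it is Ore, and $\calI(\calO')=\calI(\calO)\times\ZZ$.

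Representing elements by spans shows that $\pi_1(\calO',X)$ is the semidirect product of $\Gamma=\pi_1(\calO,X)$ with the direct limit of the groups $\ZZ^{\deg v}$ over $v\in\calU$. Let $G$ be the direct limit of the sets of gaps between consecutive letters. Recording the first integer and the differences across the gaps gives
\[\pi_1(\calO',X)\cong\ZZ\times(\ZZ\wr_G\Gamma).\]
If this group is of type $FP_k$, then so is its retract $\ZZ\wr_G\Gamma$. By \cite[Theorem A]{BCK}, $\Gamma$ then has finitely many orbits on $G^k$. But the classes of the prefix and the suffix at a gap, and the class of the subword between two gaps, are invariant under $\Gamma$. By the definition of $\kappa$, there are infinitely many orbits on $G^k$.

\subsubsection{The operad in the symmetric and braided cases}

Choose a weight $\lambda$ with no sink and exactly $k$ poles, say $1,\ldots,k$. The equations for weights and the signs of the fluxes of the simple cycles are rational linear conditions, so we may take $\lambda$ integral. Call a pole, and its component, \emph{mixed} if some closed directed walk in the component has negative flux. Otherwise call it a \emph{source}.

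We first define a category $\calQ$ whose objects are the singular colors, one component $\Lambda_i$ at a time. It is modelled on the Garside structure of the product of a free group with $\ZZ$; see \cite{HH} for structures of this sort. A component without edges gets only an identity arrow. If the edge set $E$ is non-empty, choose a closed directed walk $\omega$ which uses each edge at least twice. In a mixed component we arrange that $\omega$ has flux zero, by combining it with walks of positive and negative flux.

An arrow from $r$ to $r'$ is a pair $(x,l)$. Here $x$ is a reduced edge path from $r$ to $r'$, which may traverse edges backwards, and $l\geq|x|$ is an integer of the same parity as the length $|x|$. To compose, concatenate and reduce the paths and add the integers. This category is cancellative and is generated by the \emph{atoms} $(e^{\pm1},1)$. Write $g\leq g'$ if $g'=gh$ for some $h$. Then $(x,l)\leq(x',l')$ if and only if $|x^{-1}x'|\leq l'-l$. So the arrows starting at $r$ form a directed set. The arrow $\Delta=(\emptyset,2)$ lies above all atoms at $r$, and below every arrow that lies above two of them. Let $[x]\in\ZZ^E$ be the signed edge count of $x$, and let $s(x)$ be the sum of its coordinates. Then
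\[\eta(x,l)=[x]+\tfrac12\big(l-s(x)\big)[\omega]\]
is additive, and its values $[e]$ and $[\omega]-[e]$ on the atoms are non-zero elements of $\NN^E$.

In a source component we add invertible arrows. There are no cycles of negative flux, so the least flux $\pi(r)$ of a directed walk from a base vertex to $r$ exists. For an edge $e$ from $r$ to $r'$, the integer $\epsilon(e)=\operatorname{flux}(e)+\pi(r)-\pi(r')$ is non-negative. Put $\epsilon(g)=\sum_e\eta(g)_e\,\epsilon(e)$. Replace the arrows by pairs $(g,b)$ with $b\in\ZZ$, composed by
\[(g,b)(g',b')=(gg',2^{\epsilon(g')}b+b').\]
The category stays cancellative. Up to isomorphisms on the right, its arrows form the same ordered sets as before.

For $a\in\NN^E$ put $Z(a)=\bigotimes_eZ_e^{\otimes a_e}$, using a fixed order of $E$. There is a \emph{sorting} isomorphism $Z(a')\otimes Z(a)\to Z(a+a')$ which keeps the order among the copies of each $Z_e$. In the braided case it is the positive permutation braid on the bands $Z_e$. Sorting is associative, since in both ways of sorting three factors the same pairs of bands cross, each pair once and positively.

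Let $\calS_0\subset\calS(\calO)$ be the category of operators of the suboperad formed by the identities and the operations with abundant output. If $g$ assigns to each singular letter of a word $Y$ an arrow of $\calQ$ starting at its color, let $Y[g]$ be the word in which a letter with arrow $g_0\co r\to r'$ is replaced by $r'\otimes Z(\eta(g_0))$. We define an arrow $W\to Y$ of $\calS(\calO')$ to be a pair $(g,f)$ with $f\co W\to Y[g]$ in $\calS_0$. The composite of $(g',f')\co W\to Y$ and $(g,f)\co Y\to U$ consists of $gg'$ and
\[W\xrightarrow{f'}Y[g']\xrightarrow{f[g']}U[g][g']\xrightarrow{\text{sorting}}U[gg'].\]
Here $g'$ is transported along $f$, and $f[g']$ is obtained by replacing the singular strands of $f$ by bands. Associativity follows from that of sorting and from naturality of the braiding. As in $\calS_0$, every arrow is a permutation or braid followed by a tensor product of arrows into single letters, uniquely up to the usual equivalence. These arrows are the operations of $\calO'$.

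Given a composite and one of its two factors, cancellation in $\calQ$ determines the first entry of the other factor. Cancellation in $\calS_0$ then determines the second; note that $f[g']$ determines $f$. So $\calO'$ is cancellative. A transformation class with singular output consists of an arrow $g$, up to isomorphism, and a class of expansions of $Z(\eta(g))$. Two classes have an upper bound: first pass to a common $g$, then to a common expansion. The very elementary classes with singular output are the atoms, and the property of $\Delta$ shows that it is the only other elementary class. Thus $\calO'$ is Ore. Its automorphism groups at the singular colors are trivial or infinite cyclic.

Finally, the atom $(e,1)$ has the profile of the edge $e$. The atom $(e^{-1},1)$ has the profile of the operation of $\calO$ given by the walk $\omega$ with one passage through $e$ removed. Hence $\calO$ and $\calO'$ have the same profiles.

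\subsubsection{The obstruction}

From now on $\calU'$, $K$ and $h_i$ refer to $\calO'$ and $\lambda$, with $n=k-1$. Fix a very deep object $v_0$ and normalize $h_i(v_0)=0$.

\begin{lem}\label{l:branch}
There is $c$ such that for each pole $i$ and each $t\geq1$ there is a zig-zag of arrows of defect at most $c$, starting at the $i$th singular letter of $v_0$, with the following properties. Along the induced path in $\calU'$ we have $h_i\leq t+c$. Its end point $v_i$ satisfies $h_i(v_i)\leq0$. The points $v_0$ and $v_i$ lie in different components of $\{h_i<t\}\subset K$.
\end{lem}
\begin{proof}
There is a constant $c_1$ such that two vertices in the same component of $\{h_i<t\}$ are joined by an edge path of $K$ on which $h_i\leq t+c_1$. Since $\calU'$ is directed, any functor from $\calQ$ to a groupoid yields elements $\gamma(v)$ with $\gamma(v_0)=1$ such that, for $v\leq v'$, $\gamma(v')$ is $\gamma(v)$ followed by the image of the arrow at the $i$th singular letter.

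Let $i$ be mixed, and use the functor $(x,l)\mapsto x$. Then $\gamma(v)$ is a vertex of the universal covering tree of $\Lambda_i$. Since $\omega$ has flux zero, $h_i(v)$ is the flux of the path $\gamma(v)$. The ends of an edge of $K$ have images at distance at most $D$. Expand repeatedly along a closed directed walk of positive flux until $h_i$ exceeds $t+c_1+D\max_e|\operatorname{flux}(e)|$. Then expand along one of negative flux until $h_i\leq0$. The image of this path is a geodesic in the tree. Every edge path of $K$ with the same endpoints has a vertex mapping within distance $D$ of the highest point of this geodesic, and there $h_i>t+c_1$.

Let $i$ be a source, and send $(g,b)$ to the affine map $y\mapsto2^{\epsilon(g)}y+b$. Then $\gamma(v)$ has slope $2^{\epsilon(v)}$, where $\epsilon(v)-h_i(v)$ is bounded. Choose the least integer $s\geq0$ such that $h_i\leq t+c_1$ implies $\epsilon\leq s$. The set $\gamma(v)^{-1}(\ZZ)$ is a coset of $2^{-\epsilon(v)}\ZZ$, and it grows with $v$. So along an edge path which starts at $v_0$ and has $h_i\leq t+c_1$, these sets stay in $2^{-s}\ZZ$. Expand repeatedly along a closed directed walk of positive flux until $\epsilon$ first takes a value $s'>s$. Apply the automorphism with $b=1$ to the singular letter, and contract along the same operations. At the end point, $h_i=0$ and $\gamma$ is a translation by $\pm2^{-s'}\notin2^{-s}\ZZ$.
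\end{proof}

The tensor product of the $k$ zig-zags gives a map $[0,1]^k\to|\calU'|$ on which $h_i$ depends only on the $i$th coordinate. Deform it into $K$ by Lemma \ref{l:comp}. This fixes the corners, and changes $w$ and the $h_i$ by amounts bounded independently of $t$. Put $h=h_1+\cdots+h_k$ and define a continuous map $\psi\co K\to\RR^k$ by
\[\psi_i=\pm\max(t-h_i,0),\]
with the positive sign exactly on the component of $v_0$ in $\{h_i<t\}$. Then $\psi$ has no zero on $\{h<kt\}$. For large $t$, the function $\psi_i$ is positive on the face of the cube where the $i$th coordinate is $0$, and negative on the opposite face. So $\psi$ maps the boundary of the cube to a generator of $\tilde H_{k-1}(\RR^k\setminus\{0\})$. On this boundary we have $h\leq(k-1)t+O(1)$.

The cube is deep, because the abundant letters of $v_0$ are never touched. Apply Proposition \ref{p:shrink} to its boundary, with $\Omega$ the convex hull of the image and $\Omega_0=\{p(v_0)\}$. By \eqref{e:sum}, $h-\langle\lambda,p\rangle$ is bounded. So the estimate $h\leq(k-1)t+O(1)$ holds throughout the homotopy. For all large $t$ we obtain a $(k-1)$-cycle in $K(\calU'_{d})$, with $d$ independent of $t$, which is non-zero in the reduced homology of $\{h<kt\}$. Every $K(\calU'_{d'})$ lies in $\{h<kt\}$ for large $t$. With Lemma \ref{l:comp} we conclude that
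\[\tilde H_{k-1}(|\calU'_d|)\longrightarrow\tilde H_{k-1}(|\calU'_{d'}|)\]
is non-zero for all $d'\geq d$.

The group acts on the contractible poset underlying $\calU'$, with finitely many orbits of chains of bounded degree. The stabilizer of a chain has finite index in the automorphism group of its shortest word, so it is of type $F_\infty$. For such an action, Brown's criterion \cite[Theorem 2.2]{Bro} says that type $FP_k$ forces the map above to vanish for some $d'$. Hence $\pi_1(\calO',X)$ is not of type $FP_k$, and Theorem \ref{t:C} is proved.\qed

\subsection{Applications}

\subsubsection{Ore operads}

In the symmetric and braided cases, the failure of finiteness disappears under stabilization.

\begin{cor}
Let $\calO$ be a symmetric or braided Ore operad with $\calI(\calO)$ of type $F_\infty$, and let $X$ be any object.
\begin{itemize}
\item[i)] The group $\pi_1(\calO,X^{\otimes(n+1)})$ is of type $F_n$.
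\item[ii)] If $X\otimes X\sim X$, or if every color occurs in an expansion of every color, then $\pi_1(\calO,X)$ is of type $F_\infty$.
\end{itemize}
\end{cor}
\begin{proof}
By square filling, $X^{\otimes(n+1)}$ has a settled expansion of the form $Y^{\otimes(n+1)}$. So the number of poles of each weight is a multiple of $n+1$. In ii), either the degree is bounded on the component of $X$, or all colors occurring in it are abundant. In both cases there are no poles.
\end{proof}

Houghton's groups show that the exponent in i) cannot be lowered. Part ii) is an operadic counterpart, valid also for braided operads, of the $F_\infty$ theorems in \cite{Mat,Li}.

\subsubsection{Standard operads}

Let $\calO$ be standard and $X$ tame. In the symmetric and braided cases, tameness holds for instance when the classes of non-empty words form a group, finite or not. By Theorem \ref{t:A}, $\pi_1(\calO,X)$ is finitely presented as soon as the automorphism groups of the colors are. If $\calI(\calO)$ is of type $F_n$ and the component of $X$ is aspherical, then $\pi_1(\calO,X)$ is of type $F_n$. Square filling suffices for asphericity, even without left cancellation \cite[Section 7]{DK}.

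\end{document}
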